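\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\der}{\partial}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\lc}{lc}

\begin{document}

\title[KZ equations with $\ka=2$ in odd characteristic]
{Satake-type map and all solutions of the $\mathfrak{sl}_2$ KZ equations with $\ka=2$ in odd characteristic}
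\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KZ equations, characteristic $p$, Satake-type map, lattice paths}
\subjclass[2020]{11D79, 12H25 (32G34, 33E50)}

\begin{abstract}
We study the $\mathfrak{sl}_2$ KZ equations with $\ka=2$ on singular vectors of weight $n-2r$ in the $n$-th tensor power of the two-dimensional representation, over a field of odd characteristic $p$. We find the dimension of the space of solutions for all $p$, $n$, and $r$. It is the number of lattice paths satisfying three conditions on heights modulo $p$. We also extend the Satake-type map of Belkale, Mukhin, and Varchenko to all $n$ and all odd $p$, and determine exactly when it is surjective.
\end{abstract}

\maketitle
{\small\tableofcontents\par}

\section{Introduction}

The Knizhnik--Zamolodchikov (KZ) equations come from conformal field theory, \cite{KZ}. Over the complex numbers they are solved by hypergeometric integrals, \cite{SV1}, and the number of independent local solutions is the rank of the system. In characteristic $p$ there are usually fewer solutions, and even their number is hard to find.

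Let $L$ be the two-dimensional irreducible $\mathfrak{sl}_2$-module. We consider the equations with parameter $\ka=2$,
\begin{equation}\label{KZ}
2\,\frac{\der N}{\der z_i}=H_iN,\qquad H_i=\sum_{j\ne i}\frac{P^{(i,j)}-1}{z_i-z_j},\qquad i=1,\dots,n,
\end{equation}
where $P^{(i,j)}$ permutes two factors of $L^{\ox n}$. The function $N(z)$ takes values in $\Sing L^{\ox n}[n-2r]$, the kernel of $e$ on the subspace of weight $n-2r$.

Polynomial solutions modulo $p$, called $p$-hypergeometric, were constructed in \cite{SV2}. For $r=1$ and $p\nmid n$, all solutions were found in \cite{VV}. For $n=2g+1$, Belkale, Mukhin, and Varchenko \cite{BMV} constructed a Satake-type map
\[
T(z):\wedge^r\Sing L^{\ox n}[n-2]\to\Sing L^{\ox n}[n-2r].
\]
They proved that it is an isomorphism on the primitive part of the wedge power over the complex numbers, and hence modulo all primes outside an unspecified finite set. For such primes they showed that the space of solutions has dimension $\binom g2$ if $r=2$ and $\binom g3+g-2$ if $r=3$. They asked for the dimension for arbitrary $r$, \cite[Section 9.4]{BMV}, and for a construction of the solutions which are not $p$-hypergeometric.

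\smallskip
Our main result, Theorem \ref{thm main}, gives the dimension for every $n$, every $r$, and every odd prime $p$. Apart from the rank one case $(n,r)=(2,1)$, it is the number of paths $(-1,0,h_1,\dots,h_n)$ with steps $\pm1$ and $h_n=n-2r$ such that
\begin{itemize}
\item the peaks are at heights $\equiv2,4,\dots,p-1$ and the valleys at heights $\equiv1,3,\dots,p-2$ modulo $p$;
\item an excursion above a height $h\equiv-1$ reaches $h+p$;
\item an excursion below a height $h\equiv1$ reaches $h-p$.
\end{itemize}
No inequality between $p$ and $n$ or $r$ is assumed. In particular, the theorem covers $r\geq p$, where the space of singular vectors can be larger than in characteristic zero. For $r<p$, Corollary \ref{cor basis} gives a basis of solutions by a closed formula.

Our second result concerns the Satake-type map itself. We define it for all $n$ and all odd $p$ on the wedge power of a connection of rank $n-1$ which depends on $r$. Theorem \ref{thm sat} says that for $2\leq r\leq n/2$ the map is surjective if and only if
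\[
p\geq n-r\qquad\text{and}\qquad p>r.
\]
As a consequence, among the primes at which $T(z)$ is reduced in \cite{BMV}, the exceptional ones are exactly the primes $p<2g+1$, see Corollary \ref{cor BMV}. That corollary also gives the number of solutions for $\ka=-2$ when $n$ is odd and $p>n$. We do not determine the number of solutions for $\ka=-2$ in the other cases.

\smallskip
To prove Theorem \ref{thm main} we pass to the trigonometric KZ equations and record the leading term of a solution by a path. Resonances at $z_n=\infty$ force the three conditions. The Satake-type map realizes the paths that never step down to a height $\equiv-1$. The remaining paths are obtained by repeated reflections, carried out by divided powers of $f$.

\begin{rem}
Determinant formulas for solutions with $\ka=2$ go back to Smirnov \cite{Sm}; see \cite{NPT,T} for their qKZ analogs. Leading terms of solutions modulo $p$ were studied in \cite{SlV,V}. The affine Weyl group symmetry of the trigonometric equations appears in \cite{TV,EV}. Our formula \eqref{Gv} is a version of the $p$-curvature formula of \cite{VV}, which is also the starting point of \cite[Sections 8, 9]{BMV}. The description of flat sections by a vanishing condition in Section \ref{sec flat} follows the idea of \cite{SF}.
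\end{rem}

\subsection*{Plan of the paper}
In Section \ref{sec KZ} we state Theorem \ref{thm main} and introduce the trigonometric equations. Leading terms are studied in Section \ref{sec lead}. In Section \ref{sec wedge} we define the map $T$ and use it to construct solutions. Theorem \ref{thm main} is proved in Section \ref{sec proof}. The exceptional primes are found in Section \ref{sec exc}.

\section{$\mathfrak{sl}_2$ KZ equations}\label{sec KZ}

\subsection{Notation}
Let $\K$ be a field of odd characteristic $p$, and $M=(p-1)/2$. All congruences are modulo $p$. We identify $L^{\ox n}$ with $\K[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$. The monomials $y_J=\prod_{j\in J}y_j$ with $|J|=r$ form a basis of $L^{\ox n}[n-2r]$. The operator $f_i$ is multiplication by $y_i$. The operator $e_i$ sends $y_J$ to $y_{J\setminus i}$ if $i\in J$ and to zero otherwise. Put
\[
e=\sum_i e_i,\quad f=\sum_i f_i,\quad \pi_i=f_ie_i,\quad d_{ij}=\pi_i+\pi_j-2\pi_i\pi_j.
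\]
Then $P^{(i,j)}-1=f_ie_j+e_if_j-d_{ij}$. The divided power $f^{(m)}$ is multiplication by $\sum_{|J|=m}y_J$.

Solutions have coordinates in $\K(z)$. They form a vector space over $\K(z_1^p,\dots,z_n^p)$, and dimensions of spaces of solutions are taken over this field. The sign $\doteq$ means equality up to a factor in $\K^\times$.

\subsection{Admissible paths}
A \emph{path} of length $n$ is a sequence of integers $(h_0,\dots,h_n)$, called heights, with $h_i-h_{i-1}=\pm1$. We denote up and down steps by $\U$ and $\D$. The path $RQ$ is $R$ followed by the steps of $Q$. Peaks and valleys are the local maxima and minima at times $0<i<n$. The \emph{class} of a height is its residue in $\{0,\dots,p-1\}$; class $-1$ means class $p-1$. A path is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] Every peak has class in $\{2,4,\dots,p-1\}$, and every valley has class in $\{1,3,\dots,p-2\}$.
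\item[(A2)] If two consecutive visits to class $-1$ are at the same height, then the path between them lies below that height.
\item[(A3)] If two consecutive visits to class $1$ are at the same height, then the path between them lies above that height.
\end{enumerate}
Admissibility is preserved by reversing a path and by changing the signs of all heights.

\begin{thm}\label{thm main}
Let $p$ be an odd prime, $n\geq1$, $0\leq r\leq n$, and $(n,r)\ne(2,1)$. The dimension of the space of solutions of \eqref{KZ} with values in $\Sing L^{\ox n}[n-2r]$ equals the number of admissible paths $(-1,0,h_1,\dots,h_n)$ with $h_n=n-2r$.
\end{thm}

For $(n,r)=(2,1)$ the solutions are spanned by $(y_1-y_2)/(z_1-z_2)$.

For example, if $p>n=2g+1$, we count nonnegative paths $(0,h_1,\dots,h_n)$ with even peaks and odd valleys. For $r=2,3$ this gives the numbers of \cite{BMV}. For $r=2$, $n\geq4$, and arbitrary $p$, the dimension is
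\[
\binom{\lfloor (nM+1)/p\rfloor}{2}+\varepsilon,
\]
where $\varepsilon=1$ if the class of $n-2$ is even and nonzero, and $\varepsilon=0$ otherwise. Thus for $n=7$, $p=3$ it is $2$, while for $n=7$ and large $p$ it is $3$.

\subsection{Trigonometric equations}
For $\mu\in\Z$ consider the equations $\nabla_iN=0$, $i=1,\dots,n$, where
\begin{equation}\label{trig}
\nabla_i=2z_i\der_{z_i}-z_iH_i+f_ie+\mu\pi_i .
\end{equation}
Put $\la=\mu+n-2r$ and denote by $\cS_n(\mu,\la)$ the space of solutions with values in $L^{\ox n}[n-2r]$. The space in Theorem \ref{thm main} is $\cS_n(0,n-2r)\cap\ker e$.

The substitution $z_i=\xi_i^2$, $y_J=\prod_{j\in J}\xi_j$ identifies the vector space $L^{\ox n}\ox\K(z)$ with $\K(\xi)$. Then $\pi_i$ is the projection to the functions odd in $\xi_i$, and
\[
f_i=\xi_i(1-\pi_i),\qquad e_i=\xi_i^{-1}\pi_i,\qquad 2z_i\der_{z_i}=\xi_i\der_{\xi_i}-\pi_i .
\]
Since $z_jf_ie_j+z_ie_if_j=\xi_i\xi_jd_{ij}$, we obtain
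\begin{equation}\label{xi}
\nabla_i=\xi_i\der_{\xi_i}+\mu\pi_i+\sum_{j\ne i}\frac{\xi_i}{\xi_i+\xi_j}\,d_{ij}.
\end{equation}

\begin{lem}\label{lem sym}
\begin{enumerate}[\rm(i)]
\item If $m\geq0$ and $m\equiv\la+1$, then $f^{(m)}$ maps $\cS_n(\mu,\la)$ to $\cS_n(\mu,\la-2m)$.
\item Multiplication by $(\xi_1\cdots\xi_n)^c$, with $c$ odd and $c\equiv\mu$, is a bijection $\Theta:\cS_n(\mu,\la)\to\cS_n(-\mu,-\la)$.
\item The map $N\mapsto(\xi_1\cdots\xi_n)^cN(\xi_1^{-1},\dots,\xi_n^{-1})$, with $c$ odd and $c\equiv-r-\la$, is a semilinear bijection $\cS_n(\mu,\la)\to\cS_n(\la,\mu)$. It transforms $e$ into $f$.
\end{enumerate}
\end{lem}

\begin{proof}
On $L^{\ox n}[n-2r]$ we have $[e,f^{(m)}]=(n-2r-m+1)f^{(m-1)}$ and $[\pi_i,f^{(m)}]=f_if^{(m-1)}$. Hence $[\nabla_i,f^{(m)}]=(\la+1-m)f_if^{(m-1)}$, which gives (i). The maps in (ii) and (iii) interchange $\pi_i$ and $1-\pi_i$ and commute with $d_{ij}$. Both statements follow by substitution in \eqref{xi}. For (iii) one uses $\sum_{j\ne i}d_{ij}=r+(n-2r)\pi_i$.
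\end{proof}

\section{Leading terms of solutions}\label{sec lead}

\subsection{The path of a solution}
Expand a nonzero function $N$ with values in $L^{\ox n}[n-2r]$ at $\xi_n=\infty$,
\[
N=\sum_{k\geq0}N_k\,\xi_n^{d-k},\qquad N_0\ne0 .
\]
Put $N^-=N_0$. We say that the last step of $N$ is $\U$ if $d$ is even and $\D$ if $d$ is odd. Repeating this with $N^-$, we obtain the \emph{truncations} of $N$ and the \emph{path} of $N$, which goes from $\mu$ to $\la$. The leading coefficient of $N$ in the variable $z_n$ is
\begin{equation}\label{top}
N^-\ \text{ for the step }\U,\qquad N_1+y_nN^-\ \text{ for the step }\D .
\end{equation}
The map $\Theta$ commutes with truncation and changes the signs of all heights.

Let $N$ be a solution. The equations with $i<n$ show that $N^-$ is a solution with the same $\mu$. The $n$-th equation says
\begin{equation}\label{rec}
\chi_kN_k=\sum_{l=1}^k(-1)^{l-1}\sum_{j<n}\xi_j^{\,l}\,d_{nj}N_{k-l}.
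\end{equation}
Here $\chi_k=d-k+r$ if $d-k$ is even, and $\chi_k=d-k+r+\la$ if $d-k$ is odd. The operator $d_{nj}$ acts on $N_k$ as $\pi_j$ if $d-k$ is even and as $1-\pi_j$ otherwise. The equation $\chi_0=0$ determines $d$ modulo $2p$ from the last step. The equation with $k=1$ gives
\begin{equation}\label{R}
(\la+1)N_1=-fN^-\qquad\text{if the last step is }\D .
\end{equation}

Fix $\mu$. By a \emph{space of solutions} we mean a direct sum of subspaces of the spaces $\cS_n(\mu,\la)$ with fixed $n$. Its paths are the paths of the nonzero elements of these subspaces. We write $\cS$ for the space of all solutions.

\begin{lem}\label{lem count}
The dimension of a space of solutions equals the number of its paths.
\end{lem}

\begin{proof}
The monomials with exponents in $[0,2p)$ form a basis of $\K(\xi)$ over $\K(z_1^p,\dots,z_n^p)$. By Gaussian elimination, the dimension of a subspace is the number of lexicographically leading exponents of its elements, taken modulo $2p$. For a solution, this exponent modulo $2p$ and the path determine each other.
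\end{proof}

For a space of solutions $\cW$ and a sequence of steps $Q$, consider the elements of $\cW$ whose paths end with $Q$, and truncate them by these steps. For each weight the resulting functions, together with zero, form a vector space, since the degrees at each step agree modulo $2p$. Denote the sum of these spaces by $\cW_Q$. Its paths are those $R$ for which $RQ$ is a path of $\cW$.

\subsection{Admissibility}
For $u',u''$ with values in $L^{\ox(n-1)}$ we have
\begin{equation}\label{fm}
f^{(m)}(u'+y_nu'')=f^{(m)}u'+y_n\big(f^{(m-1)}u'+f^{(m)}u''\big).
\end{equation}

\begin{lem}\label{lem ker}
Let $N\ne0$ be a function, not necessarily a solution, with $f^kN=0$ for some $0<k<p$. Then the path of $N$, read backwards from $\la$, does not reach $\la-k$ unless it first reaches $\la-k+p$.
\end{lem}

\begin{proof}
Applying \eqref{fm} to \eqref{top}, we get $f^{k-1}N^-=0$ for the step $\U$ and $f^{k+1}N^-=0$ for the step $\D$. So the exponent changes in the same way as the height as long as it is less than $p$, and it cannot become zero.
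\end{proof}

\begin{prop}\label{prop adm}
The path of a nonzero solution $N\in\cS_n(\mu,\la)$ is admissible, unless $n=2$ and $\la=\mu\equiv0$.
\end{prop}

\begin{proof}
If the last step is $\D$ and $\la\equiv-1$, then $fN^-=0$ by \eqref{R}. Together with Lemma \ref{lem ker}, applied to truncations, this gives (A2). Condition (A3) follows by applying $\Theta$.

For (A1), suppose that the path ends with $\U\D$ and the class $\bar\la$ of $\la$ is even. Then $\chi_k=-k$ for even $k$ and $\chi_k=-k-\la$ for odd $k$. The first positive $k$ with $\chi_k=0$ is $k_0=p-\bar\la$. We solve \eqref{rec} for $k<k_0$. For $k\leq k_0$ its right-hand side then has the form $O_kN^-$, where $O_k$ is a linear combination of products of the operators $\xi_j^{\,l}d_{nj}$ of total degree $k$. We have $O_{k_0}N^-=0$.

Consider the part of $O_k$ that involves only $j=n-1$. Multiplication by $(\xi_{n-1}/\xi_n)^l$ commutes with $d_{n,n-1}$. Hence this part annihilates the functions odd in $\xi_{n-1}$, and multiplies the even ones by $s_k\xi_{n-1}^k$, where
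\[
s_1=1,\qquad s_{k+1}=s_k(1-\chi_k)/\chi_k .
\]
For $0<k<k_0$, the factor $1-\chi_k$ vanishes only if $k_0=p$ and $k=p-1$. The degree $d'$ of $N^-$ in $\xi_{n-1}$ is even. If $k_0<p$, the coefficient of $\xi_{n-1}^{d'+k_0}$ in $O_{k_0}N^-$ is $s_{k_0}N^{--}\ne0$, a contradiction. So there are no peaks of classes $0,3,5,\dots,p-2$. By $\Theta$, there are no valleys of classes $0,2,\dots,p-3$.

Let $k_0=p$, so that the peak has class $1$. Take the coefficient of $\xi_{n-1}^{d'+p-1}$ in $O_pN^-$. Since $s_p=0$, only the terms of $O_p$ linear in $\xi_1,\dots,\xi_{n-2}$ contribute. The factor $\xi_j/\xi_n$ with $j<n-1$ changes the eigenvalue of $d_{n,n-1}$ from $1$ to $0$, so it has to be applied last. Hence the coefficient is $(s_{p-1}/\chi_{p-1})fN^{--}$, and $fN^{--}=0$. If $n>2$, then the last step of $N^{--}$ is $\D$ by Lemma \ref{lem ker}, and we have a forbidden valley of class $0$. Thus a peak of class $1$ can occur only at time $1$. By $\Theta$, the same holds for a valley of class $-1$.

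Up to $\Theta$, it remains to exclude the beginnings $\D\U\D$ and $\D\U\U$ for $\mu=0$. The first has a peak of class $0$. For the second, note that the only possible path of $\cS_3(1,0)$ is $\U\D\D$ by what has been proved. So $\dim\cS_3(0,1)\leq1$ by Lemma \ref{lem sym}(iii). This space has the path $\U\U\D$ by Proposition \ref{prop asc} below, whose proof does not use the present proposition. Hence it does not have the path $\D\U\U$.
\end{proof}

\section{Wedge-power construction}\label{sec wedge}

\subsection{Cycles and the map $T$}
Equations \eqref{trig} depend only on the class of $\mu$, so in this section we assume $\mu\geq0$. Put
\[
\Psi(t)=\prod_{i=1}^n(t-z_i),\qquad \phi(t)=t^{M\mu}\Psi(t)^M,\qquad Y(t)=\sum_{i=1}^n\frac{y_i}{t-z_i}.
\]
For $r\geq1$ let $\Omega_{n,r}$ be the $\K(z)$-vector space of polynomials in $t$ of the form
\begin{equation}\label{eta}
\eta=\phi\cdot\Big(\sum_i\frac{c_i}{t-z_i}+u(t)\Big),\qquad \deg u\leq r-2 .
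\end{equation}
Let $B_{n,r}\subset\Omega_{n,r}$ consist of the derivatives $(t\phi u)'$ with $\deg u\leq r-2$. The elements of $V_{n,r}=(\Omega_{n,r}/B_{n,r})^*$ are called \emph{cycles}. The operators
\[
G_i\eta=z_i\der_{z_i}\eta+\Big(\frac{c_i\,t\phi}{t-z_i}\Big)'
\]
preserve $\Omega_{n,r}$. They preserve $B_{n,r}$, since
\[
G_i(t\phi u)'=z_i\Big(t\phi\Big(\der_{z_i}u-M\frac{u(t)-u(z_i)}{t-z_i}\Big)\Big)'.
\]
They act on cycles by $(G_i\gamma)(\eta)=z_i\der_{z_i}(\gamma(\eta))-\gamma(G_i\eta)$, and on wedge powers by the Leibniz rule.

Put
\[
\Phi=\prod_{i<j}(t_j-t_i)\prod_{j=1}^r\phi(t_j),\qquad \om=\Phi\prod_{j=1}^rY(t_j),\qquad \widehat Y_j=\prod_{k\ne j}Y(t_k).
\]
The coordinates of $\om$ are skew-symmetric elements of $\Omega_{n,r}^{\ox r}$. Define
\[
T:\wedge^rV_{n,r}\to L^{\ox n}[n-2r]\ox\K(z),\qquad T\zeta=\zeta(\om),
\]
where $\gamma_1\wedge\dots\wedge\gamma_r$ acts by applying $\gamma_j$ in the variable $t_j$. For $r=0$ put $T1=1$.

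\begin{lem}\label{lem hor}
We have $\nabla_iT=2TG_i$.
\end{lem}

\begin{proof}
For $\mu=0$, the identities underlying the hypergeometric solutions \cite{SV1,SV2} are
\begin{equation}\label{SV}
(2\der_{z_i}-H_i)\om=-2\sum_j\der_{t_j}\Big(\frac{\Phi\,y_i\widehat Y_j}{t_j-z_i}\Big),\qquad
e\,\om=-2\sum_j\der_{t_j}\big(\Phi\widehat Y_j\big).
\end{equation}
Multiply the first by $z_i$ and the second by $y_i$, add them, and multiply by $\prod_jt_j^{M\mu}$. We obtain, for any $\mu$,
\[
\nabla_i\om=-2\sum_j\der_{t_j}\Big(\frac{t_j\Phi\,y_i\widehat Y_j}{t_j-z_i}\Big).
\]
The function $2z_i\der_{z_i}\om-2G_i\om$ is given by the same formula, with $t_j$ replaced by $z_i$ in the Vandermonde factor of the $j$-th term. The difference of the $j$-th terms lies in $B_{n,r}$ in the variable $t_j$ and in $\Omega_{n,r}$ in the other variables. So it is annihilated by $\zeta$.
\end{proof}

\subsection{Explicit cycles}
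Let $\ell,\ell+1,\dots,\ell+a-1$ be the integers $l$ with
\[
M\mu<pl\leq M(\mu+n)+r-1,
\]
where $\ell=\lfloor M\mu/p\rfloor+1$. We write $a=a(n,r)$ and $b=n-a$; these numbers are also used for $r=0$. Define a linear operator $\int$ on polynomials by $\int t^{j-1}=t^j/j$ if $p\nmid j$, and $\int t^{j-1}=0$ otherwise. For any polynomial $\eta$ put
\begin{equation}\label{vw}
\begin{aligned}
w_j(\eta)&=\text{the coefficient of }t^{p(\ell+j)-1}\text{ in }\eta, &&0\leq j<a,\\
v_k(\eta)&=\sum_{i=1}^n\frac{z_i^{p(k-\ell)}}{\Psi'(z_i)^p}\,\Big(\int\eta\Big)(z_i), &&0\leq k<b .
\end{aligned}
\end{equation}
The $w_j$ are the $p$-integrals of \cite{SV2}. Put $K(x)=\sum_{j<a}x^jw_j$.

\begin{lem}\label{lem vw}
The functionals \eqref{vw} are cycles, and
\begin{equation}\label{Gv}
G_iw_j=0,\qquad G_iv_k=-\frac{z_i^{pk}}{\Psi'(z_i)^p}\,K(z_i^p).
\end{equation}
\end{lem}

\begin{proof}
The statements about $w_j$ are clear. Let $F$ be a polynomial whose exponents lie in the interval $(M\mu,\,M(\mu+n)+r-1]$. Then $F-\int F'$ is a combination of the monomials $t^{p(\ell+j)}$, $0\leq j<a$. We have
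\begin{equation}\label{pf}
\sum_iz_i^{pm}/\Psi'(z_i)^p=0,\qquad 0\leq m\leq n-2 .
\end{equation}
So $v_k(F')$ can be computed with $F$ in place of $\int F'$. In particular, $v_k$ vanishes on $B_{n,r}$.

For $\eta$ as in \eqref{eta}, the polynomial $F=c_it\phi/(t-z_i)$ equals $z_i\eta(z_i)$ at $z_i$ and vanishes at the other points $z_j$. Therefore
\[
(G_iv_k)(\eta)=\frac{z_i^{p(k-\ell)+1}}{\Psi'(z_i)^p}\Big(\Big(\int\eta\Big)'-\eta\Big)(z_i).
\]
Finally, $\eta-(\int\eta)'=\sum_jw_j(\eta)\,t^{p(\ell+j)-1}$.
\end{proof}

\subsection{The limit $z_n\to\infty$}
Let $1\leq r\leq n$. Put $q=M(\mu+n-1)+r-1$, and define $\delta\in\{0,\dots,p-1\}$ by $q+1+\delta\equiv0$. Then
\begin{equation}\label{qd}
2q\equiv-\la-1,\qquad 2\delta\equiv\la-1 .
\end{equation}
The list \eqref{vw} for $(n,r)$ consists of the symbols in the list for $(n-1,r)$, which we call \emph{old}, and one \emph{new} cycle $\gamma$. The new cycle is $w_{a-1}$ if $\delta<M$, that is, if the class of $\la$ is odd. Otherwise it is $v_{b-1}$.

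Let $\zeta\in\wedge^rV_{n,r}$ be a $\K$-linear combination of products of the cycles \eqref{vw}, each with $k$ factors of type $v$. Write $\zeta=\zeta'+\zeta''\wedge\gamma$, where $\zeta',\zeta''$ contain only old cycles. By $T\zeta'$ and $T\zeta''$ we mean the corresponding functions of $z_1,\dots,z_{n-1}$.

\begin{lem}\label{lem lim}
\begin{enumerate}[\rm(i)]
\item Suppose that $\gamma$ has type $w$ or $\zeta''=0$. If $T\zeta'\ne0$, then the last step of $T\zeta$ is $\U$ and $(T\zeta)^-\doteq T\zeta'$.
\item Suppose that $\gamma$ has type $v$ or $\zeta'=0$. If $T\zeta''\ne0$, then the last step of $T\zeta$ is $\D$ and $(T\zeta)^-\doteq T\zeta''$.
\end{enumerate}
\end{lem}

\begin{proof}
For later use we allow slightly more general integrands. Let each of $\psi_1,\dots,\psi_r$ be one of the functions $1$, $z_i/(z_i-t)$. Put $\om_\psi=\Phi\sum_{\sigma\in S_r}\prod_l\psi_l(t_{\sigma(l)})$. Then
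\begin{equation}\label{det}
(\gamma_1\wedge\dots\wedge\gamma_r)(\om_\psi)=\sum_{\sigma\in S_r}(-1)^\sigma\det\big(\gamma_j(\phi\,\psi_l\,t^{\sigma(l)-1})\big)_{j,l}.
\end{equation}
Write $T\zeta=\sum_JN_Jy_J$ and $z_J=\prod_{j\in J}z_j$. Then $z_JN_J=\pm\zeta(\om_\psi)$ for $\psi=(z_j/(z_j-t))_{j\in J}$. The last step is $\U$ exactly when the largest $z_n$-degree of the functions $z_JN_J$ is attained for some $J\not\ni n$.

Put $z=z_n$. An argument $\theta=\phi\psi_lt^j$ in \eqref{det} has the form
\[
\theta=(-z)^M(1-t/z)^{M'}\eta,
\]
where $\eta$ is a polynomial of the same kind for $n-1$ points. Here $M'=M-1$ if $\psi_l=z/(z-t)$, and $M'=M$ otherwise. We have $\deg\eta\leq q$. Equality holds exactly when $j=r-1$ and $\psi_l$ is $1$ or $z/(z-t)$, and then $\eta$ is monic.

Normalize the cycles by $\hat w_j=(-z)^{-M}w_j$ and $\hat v_j=(-z)^{p-M}v_j$. Let $b'$ be the number of old cycles of type $v$. In $\hat v_j(\theta)$, the terms with $i<n$ tend to the terms of $v_j(\eta)$. The term with $i=n$ has degree in $z$ at most
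\[
p(j-b'+1)-\delta-(q-\deg\eta).
\]
This and the definition of $w_j$ give the following limits.
\begin{enumerate}[(a)]
\item For an old cycle $\gamma_0$ we have $\hat\gamma_0(\theta)\to\gamma_0(\eta)$, with one exception. If $\delta=0$, $\deg\eta=q$, and $\gamma_0=v_{b-1}$, a constant may be added to the limit.
\item Put $\epsilon=-\delta$ if $\gamma$ has type $w$, and $\epsilon=p-\delta>0$ otherwise. Then $z^{-\epsilon}\hat\gamma(\theta)$ tends to zero if $\deg\eta<q$, and to a constant if $\deg\eta=q$.
\end{enumerate}
For $M'=M-1$, the constant in (b) is, up to sign,
\[
\binom{M-1}{\delta}\qquad\text{or}\qquad \sum_{l=0}^{M-1}\binom{M-1}{l}\frac{(-1)^l}{q+1+l}=\frac{(M-1)!}{(q+1)\cdots(q+M)},
\]
respectively. In both cases it is nonzero. Now substitute these limits in \eqref{det}, using
\[
\zeta(\om_\psi)=\pm z^{rM-pk}\,(\hat\zeta'+\hat\zeta''\wedge\hat\gamma)(\om_\psi).
\]
In case (i), all $z_JN_J$ have degree at most $rM-pk$, and for $n\notin J$ only $\zeta'$ contributes in this degree. In case (ii), they have degree at most $rM-pk+\epsilon$. Only the sets $J\ni n$ contribute in this degree, through the terms in which $\gamma$ is applied to $\phi\,t^{r-1}z/(z-t)$. This gives both statements.
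\end{proof}

\subsection{Solutions for ascending paths}\label{sec flat}
An admissible path is \emph{ascending} if no $\D$-step, except possibly the first step of the path, ends in class $-1$. It is \emph{descending} if its negative is ascending. Let $P^-$ denote $P$ without its last step. For $F\in\K(z)$, let $\deg F\in\Z^n$ be the exponent of its leading monomial in the lexicographic order with $z_n>\dots>z_1$.

\begin{prop}\label{prop asc}
For every ascending path $P$ there is a solution $N_P=T\zeta_P$ with path $P$, such that $N_P^-\doteq N_{P^-}$. If $N_P=\sum_JN_Jy_J$ and $I$ is the set of $\D$-steps of $P$, then
\begin{equation}\label{degb}
\deg z_JN_J\leq\deg z_IN_I\qquad\text{for all }J .
\end{equation}
\end{prop}

\begin{proof}
\emph{Flat sections.} Let $C(x)$ be the derivation with $C(x)v_j=x^jK(x)$ and $C(x)w_j=0$. Suppose that $\zeta$ has constant coefficients and $C(x)\zeta=0$. Then $T\zeta$ is a solution by Lemmas \ref{lem hor} and \ref{lem vw}.

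Fix $k$ and put $l=a-r+k$. To $v_{j_1}\wedge\dots\wedge v_{j_k}\wedge\tau$, where $\tau$ is a product of $r-k$ cycles of type $w$, assign the polynomial
\[
\det\big(s_i^{j_m}\big)_{i,m}\cdot\frac{K(x_1)\wedge\dots\wedge K(x_l)\wedge\tau}{w_0\wedge\dots\wedge w_{a-1}} .
\]
We call $s_1,\dots,s_k$ the variables of type $v$ and $x_1,\dots,x_l$ the variables of type $w$. In this way we obtain a basis of the polynomials which are skew-symmetric in each group of variables, have degree less than $b$ in each $s_i$, and have degree less than $a$ in each $x_i$. The operator $C(x)$ is zero if $kl=0$. Otherwise it is, up to sign, the substitution $s_k=x_l=x$. So it annihilates every such polynomial divisible by all $s_i-x_j$.

\smallskip
\emph{Definition of $\zeta_P$.} Let $r_j$ be the number of $\D$-steps among the first $j$ steps of $P$. Put $a_j=a(j,r_j)$, $b_j=j-a_j$, and $a_0=b_0=0$. Since $P$ is ascending, \eqref{qd} shows that $a(j-1,r_j)=a_{j-1}$ for $j\geq2$. So each step increases one of the numbers $a,b$ by one, and we say accordingly that it has type $w$ or $v$. A step has type $w$ exactly when it ends in an odd class, except that a first step from class $0$ to class $1$ has type $v$. From (A1) and the definition of an ascending path we see that
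\begin{equation}\label{nb}
\begin{gathered}
\text{the steps adjacent to a step $(\D,v)$ are steps $(\D,w)$,}\\
\text{the steps adjacent to a step $(\U,w)$ are steps $(\U,v)$.}
\end{gathered}
\end{equation}

Call the steps $(\D,v)$ and $(\U,w)$ \emph{marked}. Let $m_j$ be the number of marked steps among the first $j$. Put $\alpha_j=a_j-m_j$ and $\beta_j=b_j-m_j$. The number $\alpha$ increases at $(\D,w)$ and decreases at $(\D,v)$. The number $\beta$ increases at $(\U,v)$ and decreases at $(\U,w)$. For a marked step $j$ put $c_j=\alpha_j$ if its type is $w$, and $c_j=\beta_j$ if its type is $v$. By \eqref{nb}, for all $j'\geq j$ we have
\begin{equation}\label{ab}
0\leq c_j\leq\alpha_{j'}\ \text{ for type }w,\qquad 0\leq c_j\leq\beta_{j'}\ \text{ for type }v .
\end{equation}
Attach to each marked step $j$ a variable $X_j$ of the same type. Let $\zeta_P$ correspond to the polynomial
\begin{equation}\label{FP}
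F_P=\prod_{i<j}(X_j-X_i)\cdot\mathbf m,
\end{equation}
where $\mathbf m$ is the sum of the distinct monomials obtained from $\prod_jX_j^{c_j}$ by permuting variables of the same type. The degree bounds hold by \eqref{ab}. Hence $N_P=T\zeta_P$ is a solution.

\smallskip
\emph{The path of $N_P$.} For $r=0$ we have $N_P=\pm1$. Let $r\geq1$. If the last step is marked, then $c_n$ is the largest exponent of its type. So $F_P$ has the maximal allowed degree in $X_n$, with leading coefficient $F_{P^-}$. This means that $\zeta'=\pm\zeta_{P^-}$ for $(\U,w)$ and $\zeta''=\pm\zeta_{P^-}$ for $(\D,v)$. If the last step is not marked, then $F_P=F_{P^-}$. This means that $\zeta_P=\pm\zeta_{P^-}$ for $(\U,v)$ and $\zeta_P=\pm\zeta_{P^-}\wedge\gamma$ for $(\D,w)$. Lemma \ref{lem lim} applies in all four cases, and the first statement follows by induction.

\smallskip
\emph{Proof of \eqref{degb}.} We show by induction that $\deg\zeta_P(\om_\psi)\leq\deg z_IN_I$ for all $\psi$. We may assume $r\geq1$. By the limits (a) and (b), the $z_n$-degree of $\zeta_P(\om_\psi)$ is at most that of $z_IN_I$. Unless the last step is $\U$ and $\delta=0$, the coefficient in this degree is a $\K$-linear combination of functions $\zeta_{P^-}(\om_{\psi'})$, and the induction applies.

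In the remaining case $\la\equiv1$. By (A1), the last three steps are $(\U,v)$, $(\U,v)$, $(\U,w)$. Hence $\beta_n=\beta_{n-3}+1$, and $v_{b-1}$ does not occur in $\zeta_P$ by \eqref{ab}. So the exception in (a) does not arise, and the only additional terms are multiples of functions $\zeta''(\om_{\psi'})$ with $r-1$ integration variables. All cycles in $\zeta''$ are old for $(n-1,r)$, since the new one is $v_{b-1}$. By (a), these terms have $z_{n-1}$-degree at most $(r-1)M-pk$. The leading $z_n$-coefficient of $z_IN_I$ has $z_{n-1}$-degree $rM-pk$, which is larger.
\end{proof}

For a descending path $P$ we put $N_P=\Theta N_{-P}$. In Section \ref{sec proof}, $N_P$ always has this meaning.

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

\subsection{Walls}
A \emph{wall} is a height of class $-1$. A \emph{wall path} is an admissible path ending on a wall. By (A2), the part of an admissible path between consecutive visits to walls is of one of three kinds: an \emph{up-crossing} to the next wall, a \emph{down-crossing}, or an \emph{excursion} below the wall.

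A wall path $R$ is \emph{rising} if $R\U\U$ is admissible. This means that $R$ does not end with $\D$, and that its last visit to class $1$, if any, is below its endpoint. For example, a wall path ending with an up-crossing is rising. Let $\bar Q$ be obtained from $Q$ by interchanging $\U$ and $\D$.

\begin{lem}\label{lem glue}
Let $R$ be a wall path and $Q$ an admissible path starting on a wall.
\begin{enumerate}[\rm(i)]
\item If $Q$ is an excursion, then $RQ$ is admissible. It is rising if $R$ is rising or $Q$ visits class $1$.
\item If $Q$ is an up-crossing and $R$ is rising, then $RQ$ is rising.
\item If no $\U$-step of $Q$ begins or ends on a wall, then $RQ$ is admissible. If, in addition, $R$ is rising, then $R\bar Q$ is admissible.
\item If no initial part of $R$ is rising, then $R$ is descending.
\end{enumerate}
\end{lem}

\begin{proof}
In (iii), the peaks of $Q$ have classes $2,4,\dots,p-3$ and the valleys have classes $1,3,\dots,p-4$. These two sets are interchanged by $h\mapsto-2-h$. With this remark, (A1) and (A2) are clear in (i)--(iii). By (A1), a $\U$-step into class $1$ which is not the first step is preceded by a $\U$-step from a wall. So (A3) says that a path leaves a wall by $\U\U$ only after a rising initial part. This gives (A3) in (i)--(iii), and also (iv).
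\end{proof}

\subsection{Reflections}
Let $N\in\cS_n(\mu,\la)$, $m\geq1$, and $m\equiv\la+1$. Formulas \eqref{top}, \eqref{R}, and \eqref{fm} give the following rules, valid when the right-hand sides are nonzero.
\begin{enumerate}
\item[(F1)] If the last step of $N$ is $\U$, then that of $f^{(m)}N$ is $\D$, and $(f^{(m)}N)^-=f^{(m-1)}N^-$.
\item[(F2)] If the last step of $N$ is $\D$ and does not begin or end on a wall, then that of $f^{(m)}N$ is $\U$, and $(f^{(m)}N)^-=-\frac{m+1}{m}f^{(m+1)}N^-$.
\end{enumerate}
In (F2) we have $m\not\equiv0,-1$.

From now on, in a space $\cW_Q$ we keep only the solutions whose paths end on walls. For a space $\cW$ of such solutions put $F\cW=\sum_{k\geq0}f^{(kp)}\cW$. Let $Q$ be as in Lemma \ref{lem glue}(iii), and let $h$ be the total rise of $\bar Q$. Applying $f^{(kp+h)}$ and using (F1), (F2) along $\bar Q$, we obtain
\begin{equation}\label{fold}
F(\cS_{\bar Q})\subset\cS_Q .
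\end{equation}

These rules do not apply along an excursion. To handle excursions we use a second order on monomials. Let $\lc N\in L^{\ox n}$ be the coefficient of the lexicographically leading monomial of $N$ in $z_n,\dots,z_1$. The \emph{$z$-path} of $N$ is the path of the constant vector $\lc N$. We need three properties.
\begin{enumerate}
\item[(Z1)] Functions with distinct $z$-paths are linearly independent over $\K(z)$, since their leading terms cannot cancel.
\item[(Z2)] If the last step of a solution $N$ is not a $\D$-step onto a wall, then the $z$-path of $N$ is the $z$-path of $N^-$ followed by this step. Indeed, by \eqref{top} and \eqref{R}, $\lc N$ is $\lc N^-$ or $y_n\lc N^--f\lc N^-/(\la+1)$.
\item[(Z3)] If $P$ is descending, then the $z$-path of $N_P$ is $P$. Indeed, $\Theta$ sends $y_J$ to $z_Jy_{J^c}$ times a monomial independent of $J$. By \eqref{degb}, the leading $\xi$-monomial of $N_P$ therefore belongs to its leading term in $z$.
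\end{enumerate}

\begin{lem}\label{lem zfold}
Let $R$ be a wall path with a rising initial part. There are a rising path $R'$ and $k\geq0$ such that $f^{(kp)}N$ has $z$-path $R$ for every solution $N$ with $z$-path $R'$.
\end{lem}

\begin{proof}
After its longest rising initial part, $R$ consists of excursions and some number $k$ of down-crossings. Replace each of these down-crossings $Q$ by $\bar Q$. By Lemma \ref{lem glue}, the resulting path $R'$ is rising. It is enough to show that $f^{(kp)}u$ is nonzero and has path $R$, where $u=\lc N$.

By \eqref{trig}, the vector $u$ is a common eigenvector of the operators
\[
\sum_{j<i}(e_if_j-d_{ij})-\sum_{j>i}f_ie_j-(\mu+1)\pi_i,\qquad i=1,\dots,n .
\]
This property passes to $u^-$, and for $i=n$ it implies \eqref{R}. So \eqref{R}, (F1), and (F2) hold for all truncations of $u$. Going backwards along $R'$ with $m\equiv0$, $m>0$, we see that $f^{(m)}$ reflects an up-crossing and then continues as $f^{(m-p)}$. It remains to check that it leaves an excursion unchanged and continues as $f^{(m)}$.

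A truncation of $u$ which ends strictly inside an excursion, at a height $h$, is annihilated by $f^s$, where $s\equiv h+1$ and $0<s<p$. This follows by induction along the excursion from \eqref{R} and \eqref{fm}. Namely, at a $\U$-step one needs $f^{s-1}$ to annihilate the preceding truncation, and at a $\D$-step one needs $f^{s+1}$ to do so. At the first step this is $f^p=0$.

Since $f^{(m-1)}$ is divisible by $f^{p-1}$, it annihilates all these truncations. Also $f^{(m-1)}f=mf^{(m)}=0$. Hence the term $f^{(m-1)}u'$ in \eqref{fm} vanishes at every step of the excursion, as required.
\end{proof}

Let $\cN_j$ be the span of the solutions $N_R$, where $R$ runs through the wall paths of length $j$ without a rising initial part. In the next lemma all paths start at $\mu$.

\begin{lem}\label{lem gen}
Suppose that $R\U^{2p}$ is the path of a solution for every rising path $R$ of length at most $i$. Let $\cW$ be a space of solutions in $j\leq i$ variables whose paths end on walls and include all rising paths of length $j$. Then
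\begin{enumerate}[\rm(i)]
\item every rising path of length $j$ is the $z$-path of an element of $\cW$;
\item every wall path of length $j$ is the $z$-path of an element of $F\cW+\cN_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) implies (ii) by Lemma \ref{lem zfold} and (Z3). We prove (i) by induction on $j$. Let $R$ be rising. If $R$ meets no wall before its end, apply (Z2) to an element with path $R$. Otherwise $R=R_0Q$, where $Q$ is an up-crossing or an excursion. By (Z2), it suffices to find an element of $\cW_Q$ with $z$-path $R_0$.

By Lemma \ref{lem glue}, the paths of $\cW_Q$ include all rising paths. So if $R_0$ is rising, we are done by induction.

If $R_0$ is not rising, then $Q$ is an excursion. By (A1), either $R_0$ is the single step $\D$, or its last visit to class $1$ is above its endpoint. In the first case $R_0$ is the only wall path of its length. In the second case $Q$ visits class $1$, because $R$ is rising. In both cases $R_1Q$ is rising for every wall path $R_1$ of the same length as $R_0$. By Lemma \ref{lem count} and Proposition \ref{prop adm}, the space $\cW_Q$ then contains all solutions whose paths end on walls. It has an element with $z$-path $R_0$ by statement (ii) for the smaller length, applied to $\cS_{\U^{2p}}$.
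\end{proof}

\subsection{End of the proof}

\begin{prop}\label{prop all}
Every admissible path $P$ that ends with $2p$ equal steps is the path of a solution.
\end{prop}

\begin{proof}
We use induction on $\rho(P)=\sum2^t$, where $t$ runs through the times of the peaks and valleys of $P$. Applying $\Theta$ if necessary, assume that $P$ ends with $\D^{2p}$. If $P$ is descending, take $N_P$. Otherwise $P$ leaves some wall upwards, and by (A2) it arrives at the next wall by a $\U$-step.

Let $i$ be the last time at which a $\U$-step ends on a wall, and write $P=RQ$ with $R$ of length $i$. The path meets a wall again, by a $\D$-step. So by (A2) it has a peak at time $i$. By (A1) and the choice of $i$, no $\U$-step of $Q$ begins or ends on a wall.

Let $R'$ be rising, with the same initial height as $P$. If $R'$ has length at most $i$, then $\rho(R'\U^{2p})<2^i\leq\rho(P)$. If $R'$ has length $i$, then $R'\bar Q$ is admissible and $\rho(R'\bar Q)<\rho(P)$, because this path turns at the same times as $P$ after $i$ and does not turn at $i$. By induction, Lemma \ref{lem gen} applies to $\cW=\cS_{\bar Q}$.

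We have $F\cW\subset\cS_Q$ by \eqref{fold}. We also have $\cN_i\subset\cS_Q$: if $R_1$ is a descending wall path, then $R_1Q$ is descending, and $N_{R_1}$ is proportional to a truncation of $N_{R_1Q}$. By Lemma \ref{lem gen}(ii) and (Z1), $\dim\cS_Q$ is at least the number of wall paths of length $i$. By Lemma \ref{lem count} and Proposition \ref{prop adm}, each of them is a path of $\cS_Q$. In particular $R$ is, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemma \ref{lem sym}(iii), the required dimension is that of
\[
\cW=\cS_n(n-2r,0)\cap\ker f .
\]
A path $P$ of $\cW$ is admissible by Proposition \ref{prop adm}. By Lemma \ref{lem ker}, it ends with $\D$, and the last wall it meets, if any, is $p-1$. Hence $P\D$ is admissible.

Conversely, let $P$ go from $n-2r$ to $0$ in $n$ steps, and let $P\D$ be admissible. Then $P\D^{2p}$ is admissible, and so it is the path of a solution. The truncation of this solution to $n$ variables has path $P$, and it is annihilated by $f$ by \eqref{R}. Thus $\dim\cW$ is the number of admissible paths $P\D$. Reversing them gives the theorem.
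\end{proof}

\section{Exceptional primes}\label{sec exc}

\subsection{The map $T$ on singular vectors}
In this section $\mu=0$, $1\leq r\leq n/2$, and $\la=n-2r$. Then $\ell=1$ and
\[
a=\lfloor(nM+r-1)/p\rfloor=\lfloor(np-\la-2)/2p\rfloor .
\]
We have $a\geq r-1$, and $a\geq r$ if $\la>0$. Let $V^0=V^0_{n,r}$ consist of the cycles that also vanish on $\phi'$. By \eqref{SV}, the map $T$ restricts to
\begin{equation}\label{T0}
T:\wedge^rV^0\to\Sing L^{\ox n}[n-2r]\ox\K(z).
\end{equation}

\begin{lem}\label{lem V0}
The cycles $w_0,\dots,w_{a-1},v_1,\dots,v_{b-1}$ form a basis of $V^0$.
\end{lem}

\begin{proof}
These $n-1$ cycles vanish on $\phi'$ by \eqref{pf}. The map $u\mapsto(\phi u)'$ is injective for $\deg u<r$, since it gives $c_i=Mu(z_i)$ in \eqref{eta}. So $\dim V^0=n-1$. Suppose that $\eta\in\Omega_{n,r}$ is annihilated by all the listed cycles. Then $\eta=F'$ with $F=\int\eta$. By \eqref{pf} and a dimension count, $F(z_i)=G(z_i^p)$ for all $i$, for some polynomial $G$ of degree at most $a$. The polynomial $F-G(t^p)$ vanishes at each $z_i$, and its derivative is divisible by $\Psi^{M-1}$. So it equals $\phi u$ with $\deg u<r$, and $\eta$ is annihilated by $V^0$.
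\end{proof}

\begin{cor}\label{cor basis}
Let $r<p$ and $(n,r)\ne(2,1)$. Let $P=(0,h_1,\dots,h_n)$ run through the paths of Theorem \ref{thm main} with the initial height $-1$ removed. Then the functions $T\zeta_P$ defined by \eqref{vw} and \eqref{FP} form a basis of solutions of \eqref{KZ} with values in $\Sing L^{\ox n}[n-2r]$.
\end{cor}

\begin{proof}
A down-crossing needs $p$ steps $\D$, so each $P$ is ascending by (A2). Its first step is $(\U,v)$. Hence $c_j\geq1$ for the marked steps of type $v$ by \eqref{nb}, and $\zeta_P$ does not contain $v_0$. Now apply Proposition \ref{prop asc} and Theorem \ref{thm main}.
\end{proof}

\subsection{Poincar\'e elements}
For $\eta\in\Omega_{n,r}$ write $\eta=\eta_{i,0}(t-z_i)^{M-1}+\eta_{i,1}(t-z_i)^M+\cdots$. For $k\geq0$ define the skew-symmetric form
\[
\cD_k(\theta,\eta)=2\sum_{i=1}^n\frac{z_i^{pk}}{\Psi'(z_i)^p}\,(\theta_{i,1}\eta_{i,0}-\theta_{i,0}\eta_{i,1}).
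\]

\begin{lem}\label{lem D}
Let $r\geq2$ and $pk\leq\la+1$. Then $\cD_k\in\wedge^2V^0$ and $T(\cD_k\wedge\zeta)=0$ for all $\zeta\in\wedge^{r-2}V^0$. Modulo the products $w_i\wedge w_j$, the element $-\cD_k$ equals
\[
\Delta_k=\sum_{j<a}v_{j+k+1}\wedge w_j .
\]
\end{lem}

\begin{proof}
The assumption gives $k+2a<n$, so $\Delta_k$ is defined. Let $F'\in\Omega_{n,r}$ with $\deg F\leq nM+r-1$. The $i$-th term of $\cD_k(F',\eta)$ is the residue at $z_i$ of $t^{pk}(F-F(z_i))\eta/\Psi^p$. The function $t^{pk}F\eta/\Psi^p$ has degree at most $pk-\la-3\leq-2$, so the sum of its finite residues is zero. Hence
\[
\cD_k(F',\eta)=-\sum_{j<a}\Big(\sum_i\frac{z_i^{p(j+k)}F(z_i)}{\Psi'(z_i)^p}\Big)w_j(\eta).
\]
Taking $F=\phi u$ shows that $\cD_k\in\wedge^2V^0$. Taking $F=\int\theta$, with $\theta$ annihilated by all $w_j$, gives the last statement.

Since $y_i^2=0$, the polynomial $\om/((t_1-z_i)(t_2-z_i))^{M-1}$ vanishes to order at least two at $t_1=t_2=z_i$. So $\cD_k$, applied in the variables $t_1,t_2$, annihilates $\om$.
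\end{proof}

\subsection{Surjectivity}

\begin{thm}\label{thm sat}
Let $2\leq r\leq n/2$. The map \eqref{T0} is surjective if and only if $p\geq n-r$ and $p>r$. In this case its kernel is $\cD_0\wedge(\wedge^{r-2}V^0)$.
\end{thm}

\begin{proof}
Put $d=\binom nr-\binom n{r-1}=\binom{n-1}r-\binom{n-1}{r-2}$.

Let $r\geq p$. Then $e^{p-1}\ne0$ on $L^{\ox n}[n-2r+2]$, while $e^p=0$. So $e$ does not map onto this weight space, and $\dim\Sing L^{\ox n}[n-2r]>d$. On the other hand, replace $\Psi^M$ by $\Psi^{-1/2}$. Then $V^0$, the map \eqref{T0}, and the identities \eqref{SV} are defined over the localization of $\Z[z]$ at the ideal $(p)$, and $V^0$ is free of rank $n-1$. In characteristic zero the map has rank at most $d$. So its reduction has rank at most $d$ and is not surjective.

From now on $r<p$. By Lemma \ref{lem ker},
\begin{equation}\label{inj}
f\text{ is injective on }L^{\ox m}[m-2k]\quad\text{if }2k<m\text{ and }k<p-1 .
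\end{equation}
Since $e$ is the transpose of $f$, we get $\dim\Sing L^{\ox n}[n-2r]=d$. Next, decompose $\wedge^{r-2}V^0$ according to the set of factors of a monomial which do not belong to a complete pair $v_{j+1}\wedge w_j$. On a summand with $k$ complete pairs, multiplication by $\Delta_0$ is the operator in \eqref{inj} with $m\geq a-(r-2-2k)>2k$. So multiplication by $\Delta_0$ is injective on $\wedge^{r-2}V^0$. Looking at the terms with the most factors $v$, we see that the same holds for $\cD_0$. This proves the statement on the kernel when $T$ is surjective.

\smallskip
\emph{Case $p\geq n-r$.} There are $d$ nonnegative paths of length $n$ from $0$ to $\la$. To each of them assign the product of the new cycles of its $\D$-steps. None of these cycles is $v_0$, since $a(j-1,r_j)<j-1$ for $j\geq2r_j\geq2$. At each step the earlier factors are old cycles. This follows from \eqref{qd}, except for a $\D$-step onto a wall, which occurs only right after $\U^p$, when there are no earlier factors. By Lemma \ref{lem lim}, the image of the product has the given path. So $T$ has rank $d$.

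\smallskip
\emph{Case $p<n-r$ and $\la\geq p-1$.} Then $\cD_1$ is defined and $a\geq r$. The element $\Delta_1\wedge w_2\wedge\dots\wedge w_{r-1}$ is not a multiple of $\Delta_0$. To see this, set all basis vectors other than $v_2,w_0,w_2,\dots,w_{r-1}$ equal to zero. Looking again at the terms with the most factors $v$, we conclude from Lemma \ref{lem D} that $\dim\ker T>\binom{n-1}{r-2}$. So $T$ has rank less than $d$.

\smallskip
\emph{Case $p<n-r$ and $\la<p-1$.} Put $m=p+1-\la$. Then $m\leq r<p$, and so $\la\geq2$. We use a resonance relation of the kind found in \cite{FSV}. Let $E=\sum_iz_ie_i$. Let $\sigma_s$ be the $s$-th elementary symmetric function of $Y(t_1),\dots,Y(t_r)$, and $\sigma_s^j$ the same function with $Y(t_j)$ omitted. Then
\[
E\,\Phi\sigma_s=(r-s+1)(r+s-n)\,\Phi\sigma_{s-1}-2\sum_j\der_{t_j}\big(t_j\Phi\sigma^j_{s-1}\big).
\]
This is checked by expanding both sides, using $e_i=\der_{y_i}-y_i\der_{y_i}^2$ and
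\[
\frac{t_jY(t_k)-t_kY(t_j)}{t_j-t_k}=Y(t_j)+Y(t_k)+\sum_i\frac{z_iy_i}{(t_j-z_i)(t_k-z_i)} .
\]
Since $p\nmid\la$, we have $a(n,r+1)=a(n,r)$. So the functionals \eqref{vw} vanish on $B_{n,r+1}$, and their products annihilate the derivative terms above. Hence
\[
E^mT\zeta=\pm\,m!\,\la(\la+1)\cdots(\la+m-1)\,\zeta(\Phi\sigma_{r-m})=0 .
\]
But $E^m$ does not annihilate the singular vector $\prod_{k=1}^r(y_{2k}-y_{2k-1})$, because $m\leq r<p$. So $T$ is not surjective.
\end{proof}

\subsection{Reduction of $T(z)$ modulo $p$}
Let $n=2g+1$ and $2\leq r\leq g$. The map $T(z)$ of \cite[Section 5]{BMV} is obtained by expressing $\om$, modulo exact forms, through products of the forms $\phi/(t-z_i)$. It is reduced there modulo the odd primes not dividing $\prod_{i=1}^{r-1}(n-2i)$. The Poincar\'e element $\cD(z)$ of \cite[Section 5.3]{BMV} is the flat section of $\wedge^2\Sing L^{\ox n}[n-2]$ with coordinates
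\[
\frac2{z_i-z_j}\Big(\frac1{\Psi'(z_i)}+\frac1{\Psi'(z_j)}\Big).
\]
The primitive part $\mathcal P_r$ of the $r$-th wedge power is the kernel of multiplication by $\cD(z)^{g-r+1}$.

\begin{cor}\label{cor BMV}
Let $p$ be an odd prime not dividing $\prod_{i=1}^{r-1}(2g+1-2i)$. The reduction of
\[
T(z):\mathcal P_r\to\Sing L^{\ox(2g+1)}[2g+1-2r]
\]
is an isomorphism over $\K(z)$ if and only if $p\geq2g+1$. If $p>2g+1$, then Theorem \ref{thm main} also gives the dimension of the space of solutions with $\ka=-2$.
\end{cor}

\begin{proof}
The assumption on $p$ means that $a(n,r)=a(n,1)$. By Lemma \ref{lem V0}, restriction identifies $V^0_{n,r}$ with $V^0_{n,1}=\Sing L^{\ox n}[n-2]\ox\K(z)$. Under this identification $T=\pm T(z)$ and $\cD_0=-\cD(z)$. Every odd prime in $[n-r,n-2]$ divides the product. So by Theorem \ref{thm sat}, $T(z)$ is surjective exactly when $p\geq n$.

For such $p$ we have $a=g$, and $\cD_0$ is nondegenerate by Lemma \ref{lem D}. With $f=\cD_0\wedge$, the exterior algebra of $V^0$ is a sum of modules $L^{\ox k}$ with $k\leq g<p$, which decompose as in characteristic zero. Hence $\mathcal P_r$ is a complement to $\cD_0\wedge(\wedge^{r-2}V^0)=\ker T$.

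The flat nondegenerate form $\cD(z)$ makes the connection $\mathcal P_r$ self-dual. For $p>n$, the form in which the $y_J$ are orthonormal is nondegenerate on singular vectors. It makes the connections with $\ka=2$ and $\ka=-2$ dual to each other. So these two connections are isomorphic.
\end{proof}

\end{document}
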